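\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=2.7cm]{geometry}

\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent\textit{#1.}\ }{\par\medskip}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\codim}{codim}

\title[Beilinson's conjectures via boundary curves]{Beilinson's Hodge and Tate conjectures for open complete intersections via boundary curves}
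\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Contents}
\begin{itemize}
\item[\S0] Introduction
\item[\S1] A multiplication lemma
\item[\S2] Principal divisors on boundary curves
\item[\S3] Reduction to boundary curves
\item[\S4] Beilinson's Hodge conjecture
\item[\S5] Beilinson's Tate conjecture
\item[] References
\end{itemize}

\section*{\S0. Introduction}

An infinitesimal argument in Hodge theory usually has two halves. A Hodge class which persists in a family is annihilated by the tangent directions of the family, and commutative algebra shows that few classes are so annihilated. Green's proof [G2] of the explicit Noether--Lefschetz theorem is a model. In this way Asakura and Saito [AS] proved Beilinson's Hodge and Tate conjectures for general members of large families of open complete intersections. Their algebraic half is a theory of generalized Jacobian rings, developed in the separate paper [AS1].

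This paper proves their theorem without that theory. The point is that the problem is one-dimensional. The classes in question are determined by their residues at the points where the boundary has maximal multiplicity, and these residues can be compared along the curves of the boundary. On a curve, the infinitesimal argument needs only one Koszul complex and the residue theorem.

For a smooth variety $U$ over a field $k$, the conjectures concern the following Chern class maps.
\begin{itemize}
\item[(0-1)] (Hodge version) For $k=\CC$,
\[ ch_B: CH^m(U,m)\otimes\QQ\to H^m(U(\CC),\QQ(m))\cap F^mH^m(U(\CC),\CC). \]
\item[(0-2)] (Tate version) For a number field $k$,
\[ ch_{et}: CH^m(U,m)\otimes\Ql\to H^m_{et}(U_{\bar k},\Ql(m))^{\Gal(\bar k/k)}. \]
\end{itemize}

\begin{stmt}{Conjecture(0-1)}
\textup{(Beilinson [Be]; cf.\ [J, \S8])} Both maps are surjective.
\end{stmt}

\noindent The earlier results that bear on our proof are the following.
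\begin{itemize}
\item[$(i)$] The case $m=1$ is classical (cf.\ [J, \S5]). Arapura and Kumar [AK1], [AK2] deduced from it the cases of products of curves and of semiabelian varieties.
\item[$(ii)$] That Hodge classes of this type are detected by residues is a known consequence of Deligne's theory of weights. Chatzistamatiou [C] uses it for $m=2$.
\item[$(iii)$] In [AS2] Asakura and Saito refine their theorem, in particular by bounding the codimension of the exceptional locus. That proof also rests on [AS1].
\end{itemize}

We now fix the setting. Let $k$ have characteristic zero. Fix $n\ge2$ and degrees $d_1,\dots,d_r,e_1,\dots,e_s\ge1$, with $m:=n-r\ge1$, and put $\bd=\sum d_i$. An \emph{open complete intersection} is a pair $(X,Z=\bigcup Z_j)$ given, over an algebraic closure of its ground field, by
\[ X=\{F_1=\dots=F_r=0\}\subset\PP^n,\qquad Z_j=X\cap\{G_j=0\}, \]
where $\deg F_i=d_i$, $\deg G_j=e_j$, and
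\[ \text{the hypersurfaces $F_i=0$, $G_j=0$ form a simple normal crossing divisor in $\PP^n$.}\tag{0-3} \]
This is the standing hypothesis (1-1) of [AS], spelled out in [AS1, (2-2)]; see also Rem.(2-1). Put $U=X\setminus Z$, and let $J$ be the set of $m$-element subsets of $\{1,\dots,s-1\}$. Following [AS], consider the units and symbols
\[ g_j=G_j^{e_s}/G_s^{e_j}\in\cO(U)^*,\qquad g_\sigma=\{g_{j_1},\dots,g_{j_m}\}\in CH^m(U,m)\quad(\sigma=\{j_1<\dots<j_m\}\in J). \]

Let $S$ be a smooth irreducible quasi-projective variety over $k$, and let $\PP^n_S\supset\cX\supset\cZ=\bigcup\cZ_j$ be a flat family of open complete intersections. Write $U_x=X_x\setminus Z_x$ for the fiber over $x$. The invariant $c_S=c_S(\cX,\cZ)$ of [AS], recalled in Def.(2-1), counts the projective deformations of a fiber that the family misses.

\begin{stmt}{Theorem(0-1)}
Assume $\bd\ge n+1+c_S$, or more generally that
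\[ \bd+\sum_{j\in K}e_j\ge n+1+c_S\quad\text{for every $K\subset\{1,\dots,s\}$ with $|K|=m-1$.}\tag{0-4} \]
\begin{enumerate}
\item Let $k=\CC$. There is a countable union $E$ of proper Zariski closed subsets of $S$ such that $ch_B$ is surjective for $U_x$ whenever $x\in S(\CC)\setminus E$.
\item Let $k$ be a number field and $\pi:S\to\PP^N_k$ a dominant quasi-finite morphism. There is a set $H\subset\PP^N(k)$, independent of $\ell$, such that:
\begin{itemize}
\item[$(i)$] $ch_{et}$ is surjective for $U_x$ over $k(x)$ whenever $x\in S$ is a closed point with $\pi(x)\in H$;
\item[$(ii)$] $H$ is dense in $\prod_{v\in\Sigma}\PP^N(k_v)$ for every finite set $\Sigma$ of places of $k$.
\end{itemize}
\end{enumerate}
In both cases the classes of the $g_\sigma$, $\sigma\in J$, form a basis of the target.
\end{stmt}

This contains [AS, Th.(0-1)]. In (2) the degree condition is weaker than there, and the hypothesis $S(k)\ne\emptyset$ is not needed.

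No result of [AS] or [AS1] is used in the proof. The Jacobian rings, their comparison with cohomology and their duality theorems do not appear. The Tate part of [AS] also uses the theorem of the fixed part, mixed Hodge modules and an argument of Terasoma [T] on $\ell$-adic Lie groups. Here these are replaced by weights, the Mordell--Weil theorem and N\'eron's specialization theorem, and both parts of Th.(0-1) come from one statement about divisors on curves.

The paper is arranged as follows. In \S1 we prove a lemma of Green's type on multiplication of forms. In \S2 we use it to show that the boundary curves of the generic fiber have only the obvious principal divisors supported on the rest of the boundary. In \S3 we show that this property implies both conjectures for a given fiber. In \S4 and \S5 we specialize it, to complex points and to closed points respectively.

\section*{\S1. A multiplication lemma}

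In this section $k$ is algebraically closed. Let $P^a$ be the space of forms of degree $a$ in $X_0,\dots,X_n$. Let $\cE$ be a direct sum of line bundles of positive degree on $\PP^n$, and put $M^a=H^0(\PP^n,\cE(a))$.

\begin{stmt}{Lemma(1-1)}
Let $W\subset M^0$ be a subspace of codimension $c$ which generates $\cE$ at every point. Then $P^a\cdot W=M^a$ for all $a\ge c$.
\end{stmt}

For a line bundle this is due to Green [G1], [G2], and it is akin to the first case of the symmetrizer lemma [AS1, Th.(III)]. The proof below uses the familiar construction of the Buchsbaum--Rim complex from a Koszul complex on a projective bundle (cf.\ [L, Appendix B]).

\begin{proof}
The multiplication $P^a\otimes M^0\to M^a$ is onto, so we may assume $c\ge1$. Put
\[ Q=M^0/W,\qquad R=\operatorname{Ker}(P^1\otimes M^0\to M^1). \]
The map $R\to P^1\otimes Q$ turns elements of $R$ into sections of $\cO(1,1)$ on $\PP^n\times\PP^{c-1}$, where $\PP^{c-1}=\operatorname{Proj}\operatorname{Sym}Q$.

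These sections have no common zero. To see this we show that evaluation at any $y\in\PP^n$ maps $R$ onto $Q$. Choose coordinates with $y=(1:0:\dots:0)$. The elements of $M^0$ vanishing at $y$ map onto $Q$, because $W$ generates $\cE$ at $y$. They are spanned by the $X_if$ with $i\ge1$ and $f\in M^{-1}$, and $X_if$ is the value at $y$ of $X_0\otimes X_if-X_i\otimes X_0f\in R$.

Hence the Koszul complex
\[ \cdots\to\textstyle\bigwedge^iR\otimes\cO(a-i,1-i)\to\cdots\to R\otimes\cO(a-1,0)\to\cO(a,1)\to0 \]
is exact. We claim that $H^{i-1}(\cO(a-i,1-i))=0$ for $i\ge2$. The factor $\cO_{\PP^{c-1}}(1-i)$ has cohomology only in degree $c-1$, and only if $i>c$. By the K\"unneth formula it remains to consider $H^{i-c}(\PP^n,\cO(a-i))$ with $i>c$. This vanishes if $i-c\ne n$. If $i-c=n$ it is $H^n(\PP^n,\cO(a-c-n))$, which vanishes since $a\ge c$.

It follows that the last map of the complex is onto on global sections, that is, $P^{a-1}\otimes R\to P^a\otimes Q$ is onto. So $P^a\otimes M^0$ is the sum of $P^a\otimes W$ and the image of $P^{a-1}\otimes R$. Multiplication into $M^a$ kills the latter, and the lemma follows.
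\end{proof}

\section*{\S2. Principal divisors on boundary curves}

We keep the family of \S0, and from now on
\[ \cE=\bigoplus_i\cO_{\PP^n}(d_i)\oplus\bigoplus_j\cO_{\PP^n}(e_j). \]

\begin{stmt}{Definition(2-1)}
For $x\in S(\bar k)$ choose equations $F_i,G_j$ of the fiber $(X,Z)$ satisfying \textup{(0-3)}. Let
\[ \psi_x:H^0(\cE)\to H^1(X,T_X(-\log Z)) \]
send $(F_i',G_j')$ to the class of the first order deformation with equations $F_i+\epsilon F_i'$, $G_j+\epsilon G_j'$. Let $\kappa_x:T_xS\to H^1(X,T_X(-\log Z))$ be the Kodaira--Spencer map. Put
\[ W_x=\psi_x^{-1}(\Img\kappa_x),\qquad c_S=\max_x\,\codim W_x . \]
\end{stmt}

The codimension of $W_x$ is $\dim\Img\psi_x/(\Img\psi_x\cap\Img\kappa_x)$. So $c_S$ is the invariant of [AS, Def.(2-2)], where $\psi_x$ is written on a quotient of $H^0(\cE)$. It does not increase when $S$ is replaced by a variety \'etale over $S$.

\begin{stmt}{Definition(2-2)}
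For $I\subset\{1,\dots,s\}$ put $Z_I=X\cap\bigcap_{j\in I}Z_j$. A \emph{boundary curve} is a curve $C=Z_K$ with $|K|=m-1$. It carries the disjoint reduced divisors $D_j=C\cap Z_j$ \textup($j\notin K$\textup), whose sum we denote by $D$. A divisor supported on $D$ is \emph{uniform} if its multiplicity is constant on each $D_j$.
\end{stmt}

For $m=1$ the only boundary curve is $X$. In general $C$ is a smooth complete intersection. Thus it is geometrically connected and projectively normal, and
\[ \Omega^1_C\cong\cO_C(a),\qquad a=\bd+\sum_{j\in K}e_j-n-1. \]
Condition (0-4) says that $a\ge c_S$ for every boundary curve.

We write $\cZ_I,\cC,\cD_j,\cD$ for the corresponding schemes over $S$. For $|I|=m$ the scheme $\cZ_I$ is finite \'etale over $S$. Call the family \emph{split} if each of these is a disjoint union of sections. The key result is the following.

\begin{stmt}{Theorem(2-1)}
Assume that the family is split, and let $\cC=\cZ_K$ be a family of boundary curves with $a\ge c_S$. Let $\delta$ be an integral combination of the sections making up $\cD$. If $\delta$ is principal on the generic fiber of $\cC/S$, then $\delta$ is uniform.
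\end{stmt}

\begin{proof}
After shrinking $S$ we have $\delta=\operatorname{div}(u)$ for a rational function $u$ on $\cC$. Extend scalars to $\bar k$, fix a closed point $x$, and let $X,Z,C,D$ be the fibers over $x$. The form $du/u$ restricts to $\omega\in H^0(C,\Omega^1_C(D))$, whose residue at $p\in D$ is the multiplicity $\nu_p$ of $\delta$ at $p$. We must show that $\nu_p=\nu_{p'}$ for distinct $p,p'\in D_j$.

A vector field on $X$ tangent to every $Z_j$ restricts to a vector field on $C$ vanishing on $D$. Composing $\psi_x$ with this restriction gives a map
\[ \theta:H^0(\cE)\to H^1(C,T_C(-D)), \]
which sends $v$ to the class of the induced deformation of $(C,D)$. By the usual description of embedded deformations, $\theta$ is, up to sign, the restriction $H^0(\cE)\to H^0(\cN)$ followed by the boundary map of
\[ 0\to T_C(-D)\to T_{\PP^n}|_C\to\cN\to0,\qquad
\cN=\bigoplus_i\cO_C(d_i)\oplus\bigoplus_{j\in K}\cO_C(e_j)\oplus\bigoplus_{j\notin K}\cO_{D_j}(e_j).\tag{2-1} \]
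Here the map to $\cN$ is given by the differentials of the equations.

\smallskip\noindent\emph{Step 1: $\omega\cdot\theta(v)=0$ in $H^1(C,\cO_C)$ for $v\in W_x$.}
For such $v$, the class $\theta(v)$ is the Kodaira--Spencer class of $(\cC,\cD)$ along some $t\in T_xS$. It is represented by the cocycle $t_\alpha-t_\beta$, where the $t_\alpha$ are local sections of $T_{\cC}(-\log\cD)|_C$ lifting $t$. The functions $\langle t_\alpha,du/u\rangle$ are regular, since $du/u$ has logarithmic poles along $\cD$. Their coboundary is $\langle t_\alpha-t_\beta,\omega\rangle$.

\smallskip\noindent\emph{Step 2: $W_x$ generates $\cE$.}
The space $W_x$ contains the trivial deformations obtained by rescaling one equation. At a point $y\in\PP^n$, these span the summands of $\cE$ whose equations do not vanish at $y$. It also contains the trivial deformations $(\xi F_i,\xi G_j)$, where $\xi=\sum l_\mu\,\partial/\partial X_\mu$ with $l_\mu\in P^1$. At $y$ these project onto the sum of the remaining summands, because by (0-3) the equations vanishing at $y$ have independent differentials there.

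\smallskip\noindent\emph{Step 3: twisting by $\Omega^1_C$.}
Tensoring (2-1) with $\Omega^1_C\cong\cO_C(a)$ gives in the same way a map
\[ \theta_a:H^0(\cE(a))\to H^0(\cN\otimes\Omega^1_C)\to H^1(C,\cO_C(-D)), \]
with $\theta_a(fv)=\pm f\cdot\theta(v)$ for $f\in P^a$ and $v\in H^0(\cE)$. By Step 2 and Lem.(1-1), the products $fv$ with $v\in W_x$ span $H^0(\cE(a))$. So Step 1 gives
\[ \omega\cdot\theta_a(w)=0\quad\text{in }H^1(C,\Omega^1_C),\qquad\text{for all }w\in H^0(\cE(a)).\tag{2-2} \]

\smallskip\noindent\emph{Step 4: a differential of the third kind.}
Let $\tau$ be a rational $1$-form on $C$ whose only poles are simple poles at $p,p'$, with residues $1,-1$. Then $G_j\tau$ is a regular section of $\Omega^1_C(e_j)\cong\cO_C(a+e_j)$, so it is the restriction of some $G'\in P^{a+e_j}$. Let $w\in H^0(\cE(a))$ have component $G'$ in the summand belonging to $G_j$, and all other components zero.

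The subsheaf $\cO_C=T_C\otimes\Omega^1_C$ of $T_{\PP^n}|_C\otimes\Omega^1_C$ induces an inclusion $\cO_D\subset\cN\otimes\Omega^1_C$, which on $D_j$ is multiplication by $dG_j$. On $D_j$ we have $G_j\tau=\Res(\tau)\,dG_j$. Hence the image of $w$ in $\cN\otimes\Omega^1_C$ is the function $\Res\tau\in H^0(\cO_D)$, and $\theta_a(w)$ is its boundary for the upper row of the commutative diagram
\[
\begin{CD}
0@>>>\cO_C(-D)@>>>\cO_C@>>>\cO_D@>>>0\\
@.@VV{\omega}V@VV{\omega}V@VV{\Res\omega}V\\
0@>>>\Omega^1_C@>>>\Omega^1_C(D)@>{\Res}>>\cO_D@>>>0.
\end{CD}
\]
The boundary map of the lower row, with values in $H^1(C,\Omega^1_C)\cong\bar k$, is summation over $D$. Therefore $\omega\cdot\theta_a(w)=\nu_p-\nu_{p'}$, and this is zero by (2-2).
\end{proof}

\begin{rmk}{Remark(2-1)}
Hypothesis (0-3) cannot be weakened to transversality along $X$. In $\PP^3$ fix a quadric cone $F_1=0$ and a general plane $G_1=0$ through its vertex. Let $F_2$ vary among general forms of degree at least $16$. Then $c_S\le10+4$, so (0-4) holds. But $U_x$ maps onto a conic minus two points, so it has a non-constant unit, although $J=\emptyset$.
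\end{rmk}

\section*{\S3. Reduction to boundary curves}

In this section $(X,Z)$ is a single open complete intersection over a field $L$, which is $\CC$ or a number field. Accordingly $\Lambda$ is $\QQ$ or $\Ql$, and cohomology means Betti cohomology or \'etale cohomology over $\bar L$. For a smooth $L$-variety $V$, let $B^q(V)\subset H^q(V,\Lambda(q))$ be the target of (0-1) or (0-2) in degree $q$. Consider the condition:
\[ \text{on every boundary curve over $\bar L$, every principal divisor supported on $D$ is uniform.}\tag{$*$} \]

\begin{stmt}{Theorem(3-1)}
If $(*)$ holds, the classes of the $g_\sigma$, $\sigma\in J$, form a basis of $B^m(U)$.
\end{stmt}

For $|I|\le m$ put $Z_I^\circ=Z_I\setminus\bigcup_{j\notin I}Z_j$. Composing the residue maps of the Gysin sequences along the $Z_j$, $j\in I$, gives
\[ \Res_I:H^m(U,\Lambda(m))\to H^{m-|I|}(Z_I^\circ,\Lambda(m-|I|)). \]
This is a morphism of mixed Hodge structures or of Galois modules, and the order of composition affects only its sign. For $|I|=m$, the class $\Res_I\gamma$ is a $\Lambda$-valued function on the finite set $Z_I(\bar L)$. We need two standard facts.

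\begin{stmt}{Lemma(3-1)}
If $\gamma\in B^m(U)$ and $\Res_I\gamma=0$ for all $I$ with $|I|=m$, then $\gamma=0$.
\end{stmt}

\begin{proof}
The Leray spectral sequence of $U\subset X$ is
\[ E_2^{p,q}=\bigoplus_{|I|=q}H^p(Z_I,\Lambda(m-q))\ \Rightarrow\ H^{p+q}(U,\Lambda(m)), \]
and its edge map to $E_2^{0,m}$ is given by these residues. So $\gamma$ lies in a successive extension of subquotients of the groups $H^p(Z_I,\Lambda(p))$ with $p\ge1$. As $Z_I$ is smooth and projective, such a group is pure of weight $-p<0$ ([D1, 3.2], [D2]). A mixed Hodge structure with negative weights has no non-zero rational class in $F^0$. In the $\ell$-adic case, Frobenius at a prime of good reduction not dividing $\ell$ has no eigenvalue $1$ on these groups. In both cases $\gamma=0$.
\end{proof}

\begin{stmt}{Lemma(3-2)}
Let $C$ be a boundary curve and $\beta\in B^1(C\setminus D)$. Then the residue divisor of $\beta$ is a $\Lambda$-linear combination of principal divisors on $C_{\bar L}$ supported on $D$.
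\end{stmt}

\begin{proof}
This is the case $m=1$ of Conj.(0-1); we recall the argument. Over $\CC$, the class $\beta$ is a form in $H^0(C,\Omega^1_C(D))$. After multiplying it by a positive integer, its periods lie in $2\pi\sqrt{-1}\,\mathbb Z$. Then $\exp\int\beta$ is a meromorphic function on $C$ whose divisor is the residue divisor.

Over a number field, enlarge $L$ so that the points of $D$ are rational. Let $\Div^0_D$ be the group of divisors of degree zero supported on $D$. There is an exact sequence of Galois modules
\[ 0\to V_\ell\Jac(C)\to H^1(C\setminus D,\Ql(1))\xrightarrow{\Res}\Div^0_D\otimes\Ql\to0. \]
Its boundary map kills $\Res\beta$. By Kummer theory this boundary map is, up to sign, the composite
\[ \Div^0_D\otimes\Ql\to\Jac(C)(L)\otimes\Ql\to H^1(L,V_\ell\Jac(C)). \]
The second map is injective, since $\Jac(C)(L)$ is finitely generated by the Mordell--Weil theorem. The kernel of the first is spanned by principal divisors, since $\Ql$ is flat over $\mathbb Z$.
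\end{proof}

\begin{proof}[Proof of Th.\textup{(3-1)}]
The class $[g_\sigma]$ of $g_\sigma$ is the cup product of the classes of the units $g_j$, $j\in\sigma$. Away from $Z_s$, the divisor of $g_j$ is $e_sZ_j$. Hence for $I,\sigma\in J$,
\[ \Res_I[g_\sigma]=\begin{cases}\pm e_s^m&\text{if }I=\sigma,\\ 0&\text{if }I\ne\sigma.\end{cases}\tag{3-1} \]
In particular the $[g_\sigma]$ are linearly independent.

Let $\gamma\in B^m(U)$. For a boundary curve $C=Z_K$, the class $\Res_K\gamma$ lies in $B^1(C\setminus D)$, and its residue divisor is given on $D_j=Z_{K\cup\{j\}}$ by the function $\pm\Res_{K\cup\{j\}}\gamma$. By Lem.(3-2) and $(*)$, this divisor is uniform and has degree zero. Every $I$ with $|I|=m$ is of the form $K\cup\{j\}$, so each function $\Res_I\gamma$ is a constant $\rho_I$.

By (3-1) we can subtract a combination of the $[g_\sigma]$ from $\gamma$ so that $\rho_I=0$ whenever $s\notin I$. If $s\in I$, put $K=I\setminus\{s\}$. The residue divisor on $Z_K$ is now $\pm\rho_ID_s$. It has degree zero, so $\rho_I=0$ as well. Thus $\gamma=0$ by Lem.(3-1).
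\end{proof}

\section*{\S4. Beilinson's Hodge conjecture}

We return to the family over $S$ and assume (0-4). The following construction, valid over any $k$, is also used in \S5.

Choose a connected finite \'etale covering $S'\to S$ over which the family is split. For $|K|=m-1$ let $\cJ_K\to S'$ be the relative Jacobian of the family of curves $\cZ_K\times_SS'$. An integral combination $\delta$ of the sections making up $\cD$, of degree zero, defines a section $[\delta]\in\cJ_K(S')$. Let $\Delta$ be the countable set of all pairs $(K,\delta)$ of this kind with $\delta$ not uniform. Since $c_{S'}\le c_S$, Th.(2-1) gives
\[ [\delta]\ne0\ \text{ in }\cJ_K(S')\quad\text{for all }(K,\delta)\in\Delta.\tag{4-1} \]
By the definition of $(*)$, we have for a closed point $x'\in S'$ over $x\in S$:
\[ (X_x,Z_x)\text{ satisfies }(*)\iff[\delta](x')\ne0\text{ for all }(K,\delta)\in\Delta.\tag{4-2} \]

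\begin{proof}[Proof of Th.\textup{(0-1)(1)}]
By (4-1), the zero locus of each $[\delta]$ is a proper closed subset of $S'$. Its image in $S$ is then a proper closed subset. Let $E$ be the union of these images. For $x\in S(\CC)\setminus E$, condition $(*)$ holds by (4-2), and Th.(3-1) applies.
\end{proof}

\begin{rmk}{Remark(4-1)}
The same proof recovers the codimension bound of [AS2]. Let $T$ be the smooth locus of a reduced irreducible component of the zero locus of $[\delta]$, where $(K,\delta)\in\Delta$. Then $c_T\le c_S+\codim T$, while Th.(2-1) applied over $T$ forces $a<c_T$. Hence
\[ \codim T\ge\bd+\sum_{j\in K}e_j-n-c_S. \]
\end{rmk}

\section*{\S5. Beilinson's Tate conjecture}

Now $k$ is a number field. We use three classical results on thin subsets of $\PP^N(k)$ in the sense of [Se1, 9.1]. Finite unions of thin sets are thin, and so is the set of $k$-points of a proper closed subset.

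\begin{stmt}{Lemma(5-1)}
Let $V\subset\PP^N_k$ be a dense open subset.
\begin{enumerate}
\item \textup{(Hilbert; [Se1, 9.2])} If $V'\to V$ is a connected finite \'etale covering, then the fiber $V'_y$ is a single closed point for all $y\in V(k)$ outside a thin set.
\item \textup{(N\'eron; [Se1, 11.1])} If $A$ is an abelian scheme over $V$, then the specialization map $A(V)\to A_y(k)$ is injective for all $y\in V(k)$ outside a thin set.
\item \textup{([Se2, Th.3.5.3] and weak approximation)} The complement of a thin set in $\PP^N(k)$ is dense in $\prod_{v\in\Sigma}\PP^N(k_v)$ for every finite set $\Sigma$ of places.
\end{enumerate}
\end{stmt}

\begin{proof}[Proof of Th.\textup{(0-1)(2)}]
The composite $S'\to S\to\PP^N_k$ is dominant and quasi-finite. Choose a dense open $V\subset\PP^N_k$ whose inverse image $V'\subset S'$ is finite \'etale over $V$. Let $A$ be the Weil restriction of $\prod_K\cJ_K$ from $V'$ to $V$. It is an abelian scheme over $V$, and
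\[ A(V)=\prod_K\cJ_K(V'),\qquad A_y(k)=\prod_K\cJ_K(V'_y)\quad(y\in V(k)). \]
Let $H$ be the set of $y\in V(k)$ such that $V'_y$ is a single point and $A(V)\to A_y(k)$ is injective. By Lem.(5-1) the complement of $H$ is thin, and $(ii)$ holds.

Let $x\in S$ be a closed point with $y=\pi(x)\in H$. Since $S'\to S$ is onto, the unique point $x'$ of $V'_y$ lies over $x$. By (4-1) and the injectivity of specialization, $[\delta](x')\ne0$ for all $(K,\delta)\in\Delta$. So $(X_x,Z_x)$ satisfies $(*)$ by (4-2), and Th.(3-1) with $L=k(x)$ gives $(i)$.
\end{proof}

\begin{rmk}{Remark(5-1)}
Condition $(*)$ depends only on the geometric fiber. So $(i)$ remains true over every finite extension of $k(x)$, a refinement also obtained in [AS2].
\end{rmk}

\end{document}
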